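\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathcal T}}
\newcommand\To{{{\mathcal T}_o}}
\newcommand\G{{\mathcal G}}
\newcommand\B{{\mathcal B}}
\newcommand\LL{{\mathcal L}}
\newcommand\JJ{{\mathcal J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{NLS ground states on metric trees:\\ uniqueness and a transition of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the focusing NLS equation on homogeneous metric trees. On a rooted tree we prove, for every power and every admissible frequency, that there is exactly one positive radial solution, that it is nondegenerate, and that it is the only ground state. On an unrooted tree the symmetry of ground states depends on the frequency. For subcubic powers the ground state is unique and centred at a vertex in an explicit range of low frequencies, it is unique and centred at the midpoint of an edge at high frequencies, and two different ground states coexist at some frequency in between. For trees of large degree we determine all ground states, and show that at most one transition occurs.
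\end{abstract}

\section{Introduction}

The existence of ground states for the nonlinear Schr\"odinger equation (NLS) is now understood on large classes of metric graphs. Much less is known about their number and their shape. In $\R^N$ these questions are settled by radial symmetry and by Kwong's uniqueness theorem \cite{K}. In hyperbolic space, uniqueness is due to Mancini and Sandeep \cite{MS} (see \cite{GS} for nondegeneracy). On graphs, uniqueness is known for special graphs with finitely many edges \cite{ACT1,ACT2,DG,DST2}. Moreover, the mass of a ground state determines its frequency outside a countable set of masses \cite{DST2}, and exceptional masses do occur for powers close to the critical one \cite{D}.

In this paper we address these questions on homogeneous trees, the natural counterpart of hyperbolic space among graphs. Fix an integer $b\ge2$. We denote by $\T$ the tree whose edges have length one and whose vertices have degree $b+1$. We denote by $\To$ its rooted version, in which one vertex $o$ has degree one. Binary trees correspond to $b=2$. On both trees the spectrum of the Kirchhoff Laplacian starts at
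\[
\lambda_1=\Big(\arccos\frac{2\sqrt b}{b+1}\Big)^2\in\Big(0,\frac{\pi^2}4\Big)
\]
(see \cite{SS,DST1}). Given $\G=\T$ or $\G=\To$, a power $p>2$ and a frequency $\lambda>-\lambda_1$, by a \emph{solution} we always mean a \emph{positive} function $u\in H^1(\G)$ such that
\begin{equation}\label{nls}
u''+u^{p-1}=\lambda u
\end{equation}
on every edge, with Kirchhoff conditions at the vertices. An \emph{action ground state} is a solution that achieves
\begin{equation}\label{sigma}
\sigma(\lambda):=\inf_{u\in H^1(\G)\setminus\{0\}}\frac{\|u'\|_2^2+\lambda\|u\|_2^2}{\|u\|_p^2}.
\end{equation}
Equivalently, it is a positive minimizer of the action on the Nehari manifold. Every solution satisfies $\|u\|_p^{p-2}\ge\sigma(\lambda)$, with equality exactly for action ground states. These exist on both trees, for all $p>2$ and $\lambda>-\lambda_1$, by \cite[Theorem 1.8]{DDGST}. When $p<6$ one also considers \emph{energy ground states} of mass $\mu$, that is, positive functions achieving
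\[
\LL(\mu):=\inf\Big\{E(u):=\frac12\|u'\|_2^2-\frac1p\|u\|_p^p\ :\ u\in H^1(\G),\ \|u\|_2^2=\mu\Big\}.
\]

Dovetta, Serra and Tilli \cite{DST1} proved that $\LL$ is concave, and that there is a threshold $\mu^*_\G\ge0$ such that $\LL(\mu)=\lambda_1\mu/2$ for $\mu\le\mu^*_\G$ and $\LL(\mu)<\lambda_1\mu/2$ for $\mu>\mu_\G^*$. Energy ground states exist above the threshold, and not below it. They observed that radial rearrangements are ineffective on trees, and asked whether ground states are \emph{radial}, i.e.\ functions of the distance from the root of $\To$ or from a vertex of $\T$.

Our first result is an analogue of Kwong's theorem. Recall that the \emph{Morse index} of a solution $u$ is the maximal dimension of a subspace of $H^1(\G)$ on which
\[
Q_u(\varphi):=\int_\G\big(|\varphi'|^2+\lambda\varphi^2-(p-1)u^{p-2}\varphi^2\big)\,dx
\]
is negative definite, and that $u$ is \emph{nondegenerate} if this form has trivial kernel.

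\begin{theorem}[rooted tree]\label{T1}
Let $b\ge2$, $p>2$ and $\lambda>-\lambda_1$. On $\To$ there is exactly one radial solution $V_\lambda$. Moreover:
\begin{itemize}
\item[(i)] $V_\lambda$ is the only action ground state, and the only solution that is nonincreasing along every ray issuing from the root;
\item[(ii)] $V_\lambda$ is strictly decreasing, nondegenerate and of Morse index one, and $\lambda\mapsto V_\lambda$ is a $C^1$ curve in $H^1(\To)$.
\end{itemize}
\end{theorem}

On $\T$ two symmetries compete. We call a solution a \emph{vertex state} if it depends only on the distance from a vertex, and an \emph{edge state} if it depends only on the distance from the midpoint of an edge. By Theorem \ref{T1}, a vertex state consists of $b+1$ copies of $V_\lambda$ joined at their roots, and we denote it by $v_\lambda$. Uniqueness on $\T$ is always meant up to isometries.

\begin{theorem}[unrooted tree]\label{T2}
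Let $\G=\T$, $b\ge2$ and $p>2$.
\begin{itemize}
\item[(i)] For every $\lambda>-\lambda_1$, the vertex state is nondegenerate and has Morse index one, and at most one edge state is an action ground state.
\item[(ii)] If $p<4$, define $\lambda_*\in(-\lambda_1,0)$ by
\begin{equation}\label{lstar}
(b+1)\cos\sqrt{-\lambda_*}=b^{2/p}+b^{1-2/p}.
\end{equation}
For $\lambda\in(-\lambda_1,\lambda_*]$, the vertex state is the only action ground state.
\item[(iii)] For $\lambda$ large enough, the action ground state is unique and is an edge state.
\item[(iv)] If $p<4$, there is a frequency $\lambda>\lambda_*$ at which the vertex state and another solution, not isometric to it, are both action ground states.
\end{itemize}
\end{theorem}

Thus on $\T$ the symmetry question has no single answer, even for a fixed power. Since the vertex state is never degenerate, its symmetry is not lost through a bifurcation: the ground state has to jump. When the degree is large we can describe all ground states. Set
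\[
a_b:=b^{-\frac2{3p}}+b^{\frac4{3p}-1}.
\]

\begin{theorem}[large degree]\label{T3}
Let $\G=\T$ and $p>2$. Assume that
\begin{equation}\label{large}
a_b\le(p-1)^{-\frac1{p-2}},
\end{equation}
which holds for $b$ large, and for every $b\ge300$ if $p\le6$. Then, for every $\lambda>-\lambda_1$, each action ground state is a vertex state or an edge state, so that there are at most two.

Moreover, there is $b_0(p)$ such that, for every $b\ge b_0(p)$, there exists $\lambda_c\in[-\lambda_1,\infty)$ with the following properties:
\begin{itemize}
\item[(i)] if $-\lambda_1<\lambda<\lambda_c$, the only action ground state is the vertex state;
\item[(ii)] if $\lambda>\lambda_c$, the action ground state is unique and is an edge state;
\item[(iii)] if $\lambda_c>-\lambda_1$, which is the case when $p<4$, there are exactly two action ground states at $\lambda=\lambda_c$.
\end{itemize}
\end{theorem}

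For the problem with prescribed mass, these results have the following consequences.

\begin{corollary}\label{C}
Let $b\ge2$ and $p\in(2,6)$.
\begin{itemize}
\item[(i)] On $\To$, every energy ground state is one of the functions $V_\lambda$. It is unique for all but countably many masses $\mu>\mu^*_\To$.
\item[(ii)] On $\T$, energy ground states of large mass are edge states. If \eqref{large} holds, every energy ground state is a vertex state or an edge state.
\item[(iii)] On $\T$, if $p$ is close enough to $2$, there are masses $\mu_\T^*<\mu_1<\mu_2$ with the following properties. Every energy ground state of mass at most $\mu_1$ is a vertex state. At mass $\mu_2$ there are two energy ground states, one of which is a vertex state while the other is not.
\end{itemize}
\end{corollary}

By (i), the free and the radial problem on $\To$ have the same level function. Hence Theorems 1.4 and 3.6 of \cite{DST1} also give $\mu^*_\T\ge\mu^*_\To>0$ for every $p\in(2,6)$.

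\begin{remark}
When \eqref{large} fails, in particular on the unrooted binary tree, our description is not complete at the frequencies not covered by Theorem \ref{T2}. There we prove that a ground state has a single peak and is radial on either side of the edge containing it (Lemma \ref{shape}). We cannot exclude that the peak is neither a vertex nor a midpoint, nor that several transitions occur.
\end{remark}

The usual proofs of uniqueness rely on Pohozaev identities or scaling, which are not available here. Our main tool is Proposition \ref{key}: every decreasing radial solution is strictly stable under perturbations that vanish at the root. It is proved by building a supersolution of the linearized equation from the slopes of the solution at the vertices. We combine it with the classical comparison principle for stable solutions of convex problems (see e.g.\ \cite{Du}). The idea of deriving symmetry from convexity and a bound on the Morse index goes back to Pacella \cite{P}. On $\T$, a second tool is Proposition \ref{compare}, which compares the $L^p$ norm of a solution with that of the vertex state by a pointwise inequality. The localization on an edge at high frequency is in line with what is known on finite graphs \cite{BMP}.

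\medskip
Section \ref{s2} contains the stability results, and Section \ref{s3} the proof of Theorem \ref{T1}. In Section \ref{s4} we compare the possible ground states on $\T$ with the vertex state. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{s5}, and Corollary \ref{C} in Section \ref{s6}.

\medskip
\noindent{\bf Notation}. We write $\|u\|_p$ for the $L^p$ norm on the whole graph, and
\[
q=p-2,\qquad f(s)=s^{p-1}-\lambda s,\qquad F(s)=\frac{s^p}p-\frac{\lambda s^2}2,\qquad w(t)=b^{\lfloor t\rfloor}.
\]
Note that $f$ is strictly convex on $[0,\infty)$, and that $H^1$ functions vanish at infinity.

\section{Stable solutions on branches}\label{s2}

A \emph{branch} at a point $y\in\G$ is the closure $\B$ of a connected component of $\G\setminus\{y\}$ that does not contain the root. If $y$ is a vertex, $\B$ is isometric to $\To$. We denote by $H^1_0(\B)$ the space of $H^1$ functions on $\B$ that vanish at $y$. A positive $u\in H^1(\B)$ is a \emph{solution on} $\B$ if
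\[
\int_\B u'\varphi'\,dx=\int_\B f(u)\varphi\,dx\qquad\forall\varphi\in H_0^1(\B),
\]
and a \emph{supersolution} if ``$\ge$'' holds for $\varphi\ge0$. No condition is imposed at $y$. A solution is \emph{stable} on $\B$ if $Q_u\ge0$ on $H^1_0(\B)$.

Stability is inherited by smaller branches. By the definition of $\lambda_1$, it holds whenever $(p-1)u^q\le\lambda+\lambda_1$ on $\B$. Hence a solution on $\G$ is stable on all the branches that are far enough from a given point.

\begin{lemma}[comparison]\label{comp}
Let $u$ be a stable solution on a branch $\B$ at $y$, and let $v$ be a supersolution with $v(y)\ge u(y)$. Then $v\ge u$. If $v$ is a solution, then either $v\equiv u$ or $v>u$ on $\B\setminus\{y\}$. Moreover, $u$ depends only on the distance from $y$.
\end{lemma}

\begin{proof}
If $\varphi=(u-v)^+\in H^1_0(\B)$ were not zero, strict convexity would give
\[
\int_\B|\varphi'|^2dx\le\int_\B(f(u)-f(v))\varphi\,dx<\int_\B f'(u)\varphi^2dx,
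\]
against stability. If $v$ is a solution, then $v-u\ge0$ solves a linear equation. At a zero other than $y$, its outgoing derivatives are nonnegative and have sum zero, so they all vanish. By uniqueness for ODEs, its zero set is then open and closed in $\B\setminus\{y\}$. The last claim follows by taking $v=u\circ g$, where $g$ is any isometry of $\B$ that fixes $y$.
\end{proof}

A \emph{profile} is a radial solution on the branch $\To$, with no condition at the root. We view it as a positive function $X$ on $[0,\infty)$ such that
\[
-(wX')'=wf(X),\qquad \int_0^\infty w\,(|X'|^2+X^2)\,dt<\infty .
\]
Thus $X'(j^-)=bX'(j^+)$ at every integer $j\ge1$, and $X(\cdot+1)$ is again a profile. If $X,Y$ are profiles, the function $w(X'Y-XY')$ is continuous and integrable. Computing its derivative, we find
\begin{equation}\label{wr}
w\,(X'Y-XY')(t)=\int_t^\infty w\,XY(X^q-Y^q)\,dt'.
\end{equation}
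In particular, if $X>Y$ on $(t_0,\infty)$, then $X/Y$ is strictly increasing there.

\begin{lemma}\label{ham}
Let $X$ be a profile, and let $H_j$ be the constant value of $\frac12|X'|^2+F(X)$ on $(j,j+1)$. Then
\begin{equation}\label{H}
H_j=\frac{b^2-1}2\sum_{i>j}X'(i^+)^2>0 .
\end{equation}
If $X'(t_0)=0$, then $f(X(t_0))>0$. If $X'(t_0^+)\le0$, then $X'<0$ on $(t_0,\infty)$.
\end{lemma}

\begin{proof}
The identity follows from the jump conditions, since $H_j\to0$. If the sum were zero, we would have $F(X(i))=H_i=0$ for all large $i$. This is impossible, because $F(s)\neq0$ for small $s>0$. At a critical point $Xf(X)\ge2F(X)>0$, so that $X''<0$ on both sides of it. Hence $wX'$ cannot reach zero from below.
\end{proof}

\begin{proposition}[strict stability]\label{key}
Let $X$ be a profile with $X'(0)\le0$. Then $Q_X(\varphi)>0$ for every nonzero $\varphi\in H_0^1(\To)$, radial or not.
\end{proposition}

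\begin{proof}
On each interval $I_j=[j,j+1]$, the function $\phi=-X'$ solves
\begin{equation}\label{lin}
\phi''+f'(X)\phi=0 .
\end{equation}
By Lemma \ref{ham} it is positive, except possibly at $t=0$. By Sturm's theorem, the form $Q_j(h)=\int_{I_j}(|h'|^2-f'(X)h^2)\,dt$ is therefore positive definite on $H^1_0(I_j)$. Let $\xi_j$ and $\eta_j$ be the solutions of \eqref{lin} on $I_j$ with
\[
\xi_j(j)=\eta_j(j+1)=1,\qquad \xi_j(j+1)=\eta_j(j)=0.
\]
They are positive inside $I_j$, and each minimizes $Q_j$ under its own boundary conditions. For $j\ge1$, the reflected function $\xi_j(2j-\cdot)$ has the boundary values of $\eta_{j-1}$. Since $f'(X(t))$ is strictly decreasing in $t$, we obtain
\begin{equation}\label{refl}
\eta_{j-1}'(j)=Q_{j-1}(\eta_{j-1})\le Q_{j-1}\big(\xi_j(2j-\cdot)\big)<Q_j(\xi_j)=-\xi_j'(j).
\end{equation}

Now let $d_j=\phi(j^+)$, and define
\[
\psi=d_j\xi_j+d_{j+1}\eta_j\quad\text{on }I_j .
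\]
This function is continuous, positive on $(0,\infty)$, and solves \eqref{lin} on each $I_j$. The jump conditions give $\phi=d_j\xi_j+b\,d_{j+1}\eta_j$ on $I_j$. Hence
\[
\psi=\phi-(b-1)d_{j+1}\eta_j,\qquad b\psi=\phi+(b-1)d_j\xi_j\qquad\text{on }I_j.
\]
We use the first formula on $I_{j-1}$ and the second on $I_j$. Since $\phi'=f(X)$ has the same limit on both sides of $j$, \eqref{refl} yields
\[
\kappa_j:=\psi'(j^-)-b\psi'(j^+)=(b-1)d_j\big(-\xi_j'(j)-\eta_{j-1}'(j)\big)>0\qquad\forall j\ge1.
\]

Regard $\psi$ as a radial function on $\To$, and orient the edges away from the root. On every edge,
\[
|\varphi'|^2-f'(X)\varphi^2=\psi^2|(\varphi/\psi)'|^2+(\varphi^2\psi'/\psi)'.
\]
If $\varphi$ has compact support in $\To\setminus\{o\}$, integration gives equality in
\[
Q_X(\varphi)\ge\int_\To\psi^2|(\varphi/\psi)'|^2dx+\sum_{y\neq o}\kappa_{|y|}\frac{\varphi(y)^2}{\psi(y)},
\]
where the sum runs over the vertices and $|y|$ is the distance from $o$. By density and Fatou's lemma, the inequality holds for every $\varphi\in H_0^1(\To)$. Its right-hand side vanishes only if $\varphi\equiv0$.
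\end{proof}

\section{The rooted tree: proof of Theorem \ref{T1}}\label{s3}

\begin{proof}[{\bf Proof of Theorem \ref{T1}}]
We proceed in four steps.

\medskip\noindent\emph{Step 1: there is at most one radial solution.}
Radial solutions on $\To$ are the profiles with zero derivative at $0$. They are strictly decreasing by Lemma \ref{ham}, and stable by Proposition \ref{key}. Let $X,Y$ be two of them, with $X(0)\ge Y(0)$. Lemma \ref{comp} gives $X\ge Y$. Then \eqref{wr} at $t=0$ forces $X\equiv Y$.

\medskip\noindent\emph{Step 2: a criterion for symmetry.}
For a branch $\B$ at a vertex $y$, denote by $u'_\B(y)$ the derivative of $u$ at $y$ in the direction of $\B$. We claim that a solution $u$ is radial if $u'_\B(y)\le0$ for all such branches.

Indeed, $u$ is stable on all the branches at vertices of sufficiently large depth. Assume that it is stable on the branches at vertices of depth $n+1$, and let $\B$ be a branch at a vertex of depth $n$. By Lemma \ref{comp}, $u$ is given by one and the same profile on the $b$ branches attached to the far end of the first edge of $\B$. Hence $u|_\B$ is a profile, and it is stable by Proposition \ref{key}. By downward induction, $u$ is a profile on $\To$.

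\medskip\noindent\emph{Step 3: ground states.}
Let $u$ be an action ground state, and let $\B$ be a branch at a vertex $y\neq o$. Since $\B$ is isometric to $\To$, we can use $u|_\B$ as a competitor in \eqref{sigma}. An integration by parts gives
\[
\sigma(\lambda)\|u\|_{L^p(\B)}^2\le\int_\B(|u'|^2+\lambda u^2)\,dx=\|u\|_{L^p(\B)}^p-u(y)u'_\B(y).
\]
As $\sigma(\lambda)=\|u\|_p^q>\|u\|_{L^p(\B)}^q$, it follows that $u'_\B(y)<0$. Since also $u'(o)=0$, $u$ is radial by Step 2. Action ground states exist, so there is exactly one radial solution $V=V_\lambda$, and (i) holds.

\medskip\noindent\emph{Step 4: nondegeneracy.}
By Proposition \ref{key}, $Q_V$ is positive definite on the hyperplane $\{\varphi(o)=0\}$, while $Q_V(V)=-q\|V\|_p^p<0$. Hence the Morse index is one. If the kernel contained some $\varphi\ne0$, then $Q_V$ would be nonpositive on the plane spanned by $V$ and $\varphi$. This plane meets the hyperplane nontrivially, a contradiction.

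Finally, consider the $C^1$ map
\[
(\lambda,u)\mapsto u-\Big(-\frac{d^2}{dx^2}+\lambda\Big)^{-1}(u^+)^{p-1}\in H^1(\To),
\]
whose nontrivial zeros are the solutions. Its differential in $u$ at $V_\lambda$ is an injective compact perturbation of the identity. By the implicit function theorem, for $\lambda'$ close to $\lambda$ there is exactly one solution in a small ball around $V_\lambda$, and it is a $C^1$ function of $\lambda'$. The ball is invariant under the isometries that fix $o$. So this solution is radial, and therefore equals $V_{\lambda'}$.
\end{proof}

Step 4 applies without change to $v_\lambda$ on $\T$, since Proposition \ref{key} can be used on each of the $b+1$ branches at its centre. We record the conclusion.

\begin{proposition}\label{isol}
The vertex state $v_\lambda$ is nondegenerate and has Morse index one. If $u_n$ are solutions on $\T$ with frequencies $\lambda_n\to\lambda$, and $u_n\to v_\lambda$ in $H^1(\T)$, then $u_n$ is a vertex state for $n$ large.
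\end{proposition}

\section{Comparison with the vertex state}\label{s4}

In this section $\G=\T$, $V=V_\lambda$ and $M=V(0)$. By Lemma \ref{ham}, $M^q>\lambda$. An action ground state $u$ has Morse index one, because minimality in \eqref{sigma} gives $Q_u(\varphi)\ge0$ whenever $\int_\T u^{p-1}\varphi\,dx=0$.

\begin{lemma}[shape]\label{shape}
Let $u$ be a solution of Morse index one that is not a vertex state. Then there are an edge $e=[y,\tilde y]$ and profiles $A,\tilde A,B$ such that:
\begin{itemize}
\item $u$ equals $A$ on the $b$ branches at $y$ that do not contain $e$;
\item $u$ equals $\tilde A$ on the $b$ branches at $\tilde y$ that do not contain $e$;
\item $u$ equals $B$ on the branch at $y$ that contains $e$, so that $\tilde A=B(\cdot+1)$.
\end{itemize}
The profiles $A,\tilde A$ are strictly decreasing, and
\begin{equation}\label{order}
B(0)=A(0),\qquad B'(0)=-bA'(0)>0,\qquad \tilde A\le A<V,\qquad A<B\ \text{ on }(0,\infty).
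\end{equation}
Moreover, $u$ has a unique maximum point, which lies inside $e$, and $u$ is an edge state if and only if $\tilde A(0)=A(0)$.
\end{lemma}

\begin{proof}
At each vertex, $u$ is unstable on at most one branch. We first look for an edge $e$ such that $u$ is stable on the $2b$ branches at its endpoints that do not contain $e$. If at some vertex all the branches are stable, any edge at that vertex will do. Otherwise, start from any vertex, and at each step move along the first edge of the unstable branch. The path cannot be a ray, since distant branches are stable. So it turns back along some edge, and this edge has the required property.

Label the endpoints of $e$ so that $u(y)\ge u(\tilde y)$. Lemma \ref{comp} provides the profiles, and gives $\tilde A\le A\le B$. Hence $B'(0)\ge A'(0)$. The Kirchhoff condition at $y$ reads $B'(0)=-bA'(0)$, so that $A'(0)\le0$. If $A'(0)=0$, then $A=B=V$ by Theorem \ref{T1}, which is excluded. Thus $A'(0)<0$, and $A<B$ on $(0,\infty)$. In the same way $\tilde A'(0)<0$. By Lemma \ref{ham}, $A$ and $\tilde A$ are strictly decreasing, and $u$ has a unique maximum point, inside $e$.

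If $A(0)\ge M$, then $A\ge V$ by Lemma \ref{comp}, and \eqref{wr} gives $A'(0)\ge0$, which is false. So $A(0)<M$, and $A<V$ by Lemma \ref{comp}.

Finally, if $\tilde A(0)=A(0)$, then $\tilde A=A$. In this case $u|_e$ has the same Cauchy data at both ends, so it is symmetric and $u$ is an edge state. Conversely, an edge state with a unique maximum point is centred at that point, whence $\tilde A(0)=A(0)$.
\end{proof}

The next lemma uses the fact that the nonlinearity is a power.

\begin{lemma}\label{mean}
Let $X,Y$ be profiles and $\vartheta\in(0,1)$. Then
\[
Z=\big(\vartheta X^{-q}+(1-\vartheta)Y^{-q}\big)^{-1/q}
\]
is a supersolution on the branch $\To$.
\end{lemma}

\begin{proof}
Under the substitution $U=X^{-q}$, the equation $-X''=f(X)$ becomes
\[
U''=q-q\lambda U+\frac{q+1}q\,\frac{|U'|^2}U .
\]
The right-hand side is convex in $(U,U')$. So $Z^{-q}$ satisfies this relation with ``$\ge$'', which means that $-Z''\ge f(Z)$ on each edge. Moreover,
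\begin{equation}\label{Zp}
Z'=\vartheta(Z/X)^{q+1}X'+(1-\vartheta)(Z/Y)^{q+1}Y',
\end{equation}
and the ratios $Z/X$, $Z/Y$ are bounded. Hence $Z\in H^1(\To)$, and $Z$ satisfies the jump conditions.
\end{proof}

\begin{lemma}\label{asym}
In the setting of Lemma \ref{shape}, if $u$ is not an edge state, then
\[
A(0)\ge(p-1)^{-1/q}M.
\]
\end{lemma}

\begin{proof}
Here $D=A-\tilde A$ is positive. We first show that
\begin{equation}\label{slopes}
|A'(0)|\le|\tilde A'(0)|.
\end{equation}
Suppose instead that $D'(0)<0$. We have $(wD')'=-w\,cD$, where $c=(f(A)-f(\tilde A))/D$ is decreasing in $t$ by the convexity of $f$. If $D'(t_*)\ge0$ for some $t_*$, then $c<0$ somewhere before $t_*$, and hence on $[t_*,\infty)$. Then $D'\ge0$ on $[t_*,\infty)$, which is impossible since $D\to0$. Thus $A'<\tilde A'<0$ everywhere. But \eqref{H}, applied to the two branches whose first edge is $e$, gives
\[
\sum_{j\ge0}A'(j^+)^2=\sum_{j\ge0}\tilde A'(j^+)^2 .
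\]
This contradiction proves \eqref{slopes}.

Now apply Lemma \ref{mean} with $X=\tilde A$ and $Y=V$, choosing $\vartheta$ so that $Z(0)=A(0)$. By Lemma \ref{comp}, $Z\ge A$, and so $Z'(0)\ge A'(0)$. Let $x=\tilde A(0)/A(0)\in(0,1)$. Since $V'(0)=0$, \eqref{Zp} and \eqref{slopes} give $\vartheta\le x^{q+1}$. The condition $Z(0)=A(0)$ then yields
\[
\Big(\frac{A(0)}M\Big)^q=\frac{1-\vartheta x^{-q}}{1-\vartheta}\ge\frac{1-x}{1-x^{q+1}}\ge\frac1{q+1}.\qedhere
\]
\end{proof}

We can now compare $u$ with the vertex state centred at $y$. In the setting of Lemma \ref{shape}, define the following functions of $t\ge0$:
\[
r=\log\frac BV,\qquad s=\log\frac VA,\qquad k=\frac1b\Big(\frac BA\Big)^{p/2}=\frac1b\,e^{p(r+s)/2}.
\]
By \eqref{order}, $s>0$ and $r\ge-s$, with equality at $t=0$. By \eqref{wr}, both $s$ and $r+s$ are strictly increasing.

\begin{proposition}\label{compare}
In the setting of Lemma \ref{shape}, $\|u\|_p>\|v_\lambda\|_p$ provided that one of the following conditions holds:
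\begin{itemize}
\item[(a)] $B\le b^{2/p}A$ on $[0,\infty)$;
\item[(b)] $A(0)\ge a_bM$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\zeta(x)=\sinh(qx/2)$ and $dm=2b\,w\,(AV)^{p/2}dt$, and set
\[
K=k\,\frac{\zeta(r)}{\zeta(s)}.
\]

\medskip\noindent\emph{Step 1: two identities.}
Apply \eqref{wr} to the pairs $(B,V)$ and $(A,V)$, and add the first identity to $b$ times the second. We obtain
\begin{equation}\label{flux}
wV^2\Big(\frac{B+bA}V\Big)'(t)=\int_t^\infty\big(k\zeta(r)-\zeta(s)\big)\,dm=\int_t^\infty(K-1)\zeta(s)\,dm .
\end{equation}
At $t=0$ the left-hand side vanishes, by \eqref{order}. Moreover,
\[
\|u\|_p^p-\|v_\lambda\|_p^p=\int_0^\infty w\big(B^p+bA^p-(b+1)V^p\big)dt=\int_0^\infty\Big(k\sinh\frac{pr}2-\sinh\frac{ps}2\Big)dm .
\]
Hence, for every constant $c$,
\begin{equation}\label{diff}
\|u\|_p^p-\|v_\lambda\|_p^p=\int_0^\infty\big(kG(r)-G(s)\big)\,dm,\qquad G(x):=\sinh\frac{px}2-c\,\zeta(x).
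\end{equation}

\medskip\noindent\emph{Step 2: monotonicity.}
We have $r(0)<0$. On the other hand, $r$ is positive somewhere, by \eqref{wr} and $B'(0)>0$. Let $t_0$ be its first zero. By Lemma \ref{comp}, $r>0$ on $(t_0,\infty)$, and then $r$ is increasing there.

Given $\bar t>t_0$, apply Lemma \ref{mean} to $A$ and $B$, with $\vartheta$ such that $Z(\bar t)=V(\bar t)$. By Lemma \ref{comp}, $Z\ge V$ on $[\bar t,\infty)$. This means that
\[
R:=\frac{V^{-q}-B^{-q}}{A^{-q}-V^{-q}}=\frac{1-e^{-qr}}{e^{qs}-1}
\]
satisfies $R(t)\ge\vartheta/(1-\vartheta)=R(\bar t)$ for $t\ge\bar t$. So $R$ is nondecreasing on $(t_0,\infty)$. Consequently, both
\[
\frac rs=R\cdot\frac r{1-e^{-qr}}\cdot\frac{e^{qs}-1}s\qquad\text{and}\qquad K=\frac Rb\,e^{(p+q)(r+s)/2}
\]
are strictly increasing on $(t_0,\infty)$, while they are nonpositive on $[0,t_0]$. Since \eqref{flux} vanishes at $t=0$, there is $t_1>0$ such that
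\begin{equation}\label{t1}
K<1\ \text{ on }[0,t_1),\qquad K>1\ \text{ on }(t_1,\infty).
\end{equation}
It follows that \eqref{flux} is nonnegative for every $t$, and therefore
\begin{equation}\label{lower}
e^r+be^{-s}=\frac{B+bA}V\ge(b+1)\frac{A(0)}M .
\end{equation}

\medskip\noindent\emph{Step 3: each of (a) and (b) implies that}
\begin{equation}\label{cond}
k(t)\le1\quad\text{whenever}\quad r(t)\le2s(t).
\end{equation}
Under (a), $k\le1$ everywhere. Assume (b), and suppose that $k(t)>1$ and $r(t)\le2s(t)$ for some $t$. Then $s(t)>\bar s:=\frac2{3p}\log b$, whereas $s(0)\le-\log a_b<\bar s$. So $s(t')=\bar s$ for some $t'<t$, and $r(t')\le2\bar s$ by Step 2. Now \eqref{lower} at $t'$ gives
\[
(b+1)a_b\le e^{2\bar s}+be^{-\bar s}=b\,a_b,
\]
a contradiction.

\medskip\noindent\emph{Step 4: a pointwise inequality.}
Let $s_1=s(t_1)$, and choose $c$ in \eqref{diff} so that $G'(s_1)=0$. The ratios $\cosh(px/2)/\cosh(qx/2)$ and $\sinh(px/2)/\sinh(qx/2)$ increase with $|x|$. Hence the odd function $G$ is strictly decreasing on $[-s_1,s_1]$ and increasing on $[s_1,\infty)$, and $G/\zeta$ is increasing on $(0,\infty)$. The last property gives
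\begin{equation}\label{KG}
kG(r)\ge K\,G(s)\qquad\text{whenever }r>s .
\end{equation}
We also note that
\[
G(2s_1)=2\cosh\frac{ps_1}2\,\Big(\sinh\frac{ps_1}2-\frac pq\sinh\frac{qs_1}2\Big)>0 .
\]
We claim that $kG(r)\ge G(s)$ for every $t$.

Let $t\le t_1$, so that $s\le s_1$, $G(s)<0$ and $K\le1$. If $r>s$, the claim follows from \eqref{KG}. If $r\le s$, then $|r|\le s\le s_1$, and $k\le1$ by \eqref{cond}. Thus $kG(r)\ge kG(s)\ge G(s)$. The first inequality is strict when $r<s$, in particular near $t=0$.

Let $t>t_1$, so that $s>s_1$ and $K>1$. Then $r>s$, since otherwise \eqref{cond} would give $K\le1$. There are three cases.
\begin{itemize}
\item If $G(s)\ge0$, the claim follows from \eqref{KG}.
\item If $G(s)<0$ and $r\le2s$, then $k\le1$, and $kG(r)\ge kG(s)\ge G(s)$.
\item If $G(s)<0$ and $r>2s$, then $G(r)\ge G(2s_1)>0>G(s)$.
\end{itemize}
The claim is proved, and \eqref{diff} is therefore positive.
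\end{proof}

\section{The unrooted tree: proof of Theorems \ref{T2} and \ref{T3}}\label{s5}

We begin with a standard compactness property.

\begin{lemma}\label{compact}
Let $u_n$ be action ground states on $\T$ with frequencies $\lambda_n\to\lambda>-\lambda_1$. Up to isometries and subsequences, $u_n$ converges in $H^1(\T)$ to an action ground state $u$ of frequency $\lambda$. If every $u_n$ is a vertex state, or every $u_n$ is an edge state, then $u$ is of the same type. If no $u_n$ is a vertex state, then neither is $u$.
\end{lemma}

\begin{proof}
The function $\sigma$ is concave, hence continuous. So $\|u_n'\|_2^2+\lambda_n\|u_n\|_2^2=\|u_n\|_p^p$ is bounded, and $u_n$ is bounded in $H^1(\T)$. The same identity gives $\|u_n\|_\infty^q\ge\lambda_n+\lambda_1$.

Move the maximum point of $u_n$ to a fixed edge. Then a subsequence converges weakly to a nonzero limit $u$, which is a solution. Hence $\|u\|_p^q\ge\sigma(\lambda)=\lim_n\|u_n\|_p^q$. By weak lower semicontinuity, equality holds, so $u$ is an action ground state. The norms converge, and thus the convergence is strong. Symmetry about a point of the fixed edge passes to the limit. The last claim follows from Proposition \ref{isol}.
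\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
(i) The first statement is contained in Proposition \ref{isol}. An edge state of Morse index one is stable on the two branches at its centre, since otherwise, by symmetry, it would be unstable on both. By Lemma \ref{comp}, two such solutions $u,\tilde u$ with the same centre are ordered. Testing each equation with the other solution gives $\int_\T u\tilde u(u^q-\tilde u^q)\,dx=0$, so they coincide.

\medskip
(ii) Let $u$ be an action ground state that is not a vertex state, with profiles as in Lemma \ref{shape}. Set $\omega=\sqrt{-\lambda}\in(0,\pi/2)$ and $\gamma=b^{2/p}>\sqrt b$. Since $A''+\omega^2A<0$, on each $[j,j+1]$ the profile $A$ lies above the solution of $h''+\omega^2h=0$ with the same boundary values. Hence, for $j\ge1$,
\[
A'(j^+)\ge\omega\,\frac{A(j+1)-A(j)\cos\omega}{\sin\omega},\qquad -A'(j^-)\ge\omega\,\frac{A(j-1)-A(j)\cos\omega}{\sin\omega}.
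\]
Let $\rho_j=A(j-1)/A(j)$. The jump condition and \eqref{lstar} give
\[
\rho_j+\frac b{\rho_{j+1}}\le(b+1)\cos\omega\le\gamma+\frac b\gamma .
\]
By \eqref{wr}, applied to $A$ and $A(\cdot+1)$, the sequence $\rho_j$ is increasing. Its limit $\rho$ satisfies $\rho+b/\rho\le\gamma+b/\gamma$, whence $\rho\le\gamma$. Therefore
\[
B(j)=\tilde A(j-1)\le A(j-1)\le\gamma A(j)\qquad\forall j\ge1.
\]
Since $B/A$ is increasing, condition (a) of Proposition \ref{compare} holds. Then $\|u\|_p>\|v_\lambda\|_p$, which contradicts the minimality of $u$.

\medskip
(iii) Suppose that $u_n$ are action ground states, with frequencies $\lambda_n\to\infty$, that are not edge states. By Lemmas \ref{shape} and \ref{asym}, there is a vertex $y_n$ with $u_n(y_n)^q\ge\lambda_n/(p-1)$, at which $b$ of the outgoing derivatives of $u_n$ coincide. If $u_n$ is a vertex state, $y_n$ is its centre.

Dilate the tree by $\sqrt{\lambda_n}$ and multiply $u_n$ by $\lambda_n^{-1/q}$. We obtain action ground states $\hat u_n$ of frequency one, on trees with edges of length $\sqrt{\lambda_n}$. Let $\Phi$ be the soliton of frequency one on $\R$. Using truncations of $\Phi$ on one edge as competitors, we find
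\[
\limsup_n\|\hat u_n\|_p\le\|\Phi\|_{L^p(\R)}.
\]
In particular $\|\hat u_n\|_{H^1}^2=\|\hat u_n\|_p^p$ is bounded. Along a subsequence, the restrictions of $\hat u_n$ to the $b+1$ edges at $y_n$ converge in $C^1_{\rm loc}$ to positive $H^1$ solutions on half-lines. These have a common value at the origin and satisfy the Kirchhoff condition.

Each limit is part of a translate of $\Phi$, so all their derivatives at the origin have the same modulus. Since $b$ of these derivatives coincide and the remaining one is $-b$ times the others, they all vanish. The limit thus consists of $b+1$ half-solitons. Fatou's lemma gives $\frac{b+1}2\|\Phi\|_{L^p(\R)}^p\le\|\Phi\|_{L^p(\R)}^p$, which is false. Uniqueness follows from (i).

\medskip
(iv) Let $\Lambda$ be the set of frequencies at which the vertex state is an action ground state. Let $\Lambda'$ be the set of frequencies at which some action ground state is not a vertex state. These sets cover $(-\lambda_1,\infty)$, and they are relatively closed by Lemma \ref{compact}. By (ii) and (iii) both are nonempty, so they intersect. By (ii), $\Lambda'\subset(\lambda_*,\infty)$.
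\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T3}}]
By Proposition \ref{compare}, every action ground state that is not a vertex state satisfies
\begin{equation}\label{small}
A(0)<a_bM .
\end{equation}
If \eqref{large} holds, Lemma \ref{asym} shows that it is an edge state. By Theorem \ref{T2}(i), there are then at most two action ground states.

Clearly $a_b\to0$ as $b\to\infty$. For $p\le6$, let $\theta=1-2/p\in(0,2/3]$, so that \eqref{large} reads
\[
(1+b^{-\theta})^{\frac2{1-\theta}}\Big(\frac{1+\theta}{1-\theta}\Big)^{1/\theta}\le b^{2/3}.
\]
The functions $\log(1+b^{-\theta})$ and $\log\frac{1+\theta}{1-\theta}$ are convex on $[0,2/3]$. Checking the endpoints, we see that for $b\ge300$ the two factors on the left are at most $4$ and $5^{3/2}$. Since $4\cdot5^{3/2}<300^{2/3}$, \eqref{large} holds.

\medskip
For the second part, assume \eqref{large} and set $N(u)=\|u\|_2^2/\|u\|_p^2$. We claim that, for $b$ large depending only on $p$,
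\begin{equation}\label{massgap}
N(u)<N(v_\lambda)
\end{equation}
whenever $v_\lambda$ and an edge state $u$ are both action ground states of frequency $\lambda$. Below, $c$ and $C$ are positive constants depending only on $p$.

Let $\omega^2=M^q+\pi^2/4$. Since $-V''\le\omega^2V$ on $[0,1]$, we have $V(t)\ge M\cos\omega t$ on $[0,\pi/(2\omega)]$. Hence
\begin{equation}\label{vlow}
\|v_\lambda\|_p^p\ge c\,b\,M^p/\omega .
\end{equation}
On the other hand, $\lambda<\omega^2$. A competitor supported in an interval of length $1/\omega$ then gives $\|v_\lambda\|_p^q=\sigma(\lambda)\le C\omega^{1+2/p}$. Together, the two bounds yield
\[
b^{q/p}M^q\le C\,(M^q+\pi^2/4).
\]
So $M\le1$ for $b$ large, and \eqref{vlow} becomes $\|v_\lambda\|_p^p\ge c\,bM^p$. Consequently
\[
\|v_\lambda\|_2^2\ge M^{-q}\|v_\lambda\|_p^p\ge(cb)^{q/p}\|v_\lambda\|_p^2 .
\]
As for $u$, we have $\tilde A=A\le a_bV$, by \eqref{small} and the monotonicity of $A/V$. Using H\"older's inequality on $e$ and $\|u\|_p=\|v_\lambda\|_p$, we get
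\[
\|u\|_2^2\le\|u\|_p^2+2b\int_0^\infty wA^2dt\le\big((cb)^{-q/p}+2a_b^2\big)\|v_\lambda\|_2^2 .
\]
This proves \eqref{massgap}.

Next, let $u,\tilde u$ be action ground states with frequencies $\lambda<\tilde\lambda$. Using each as a competitor at the frequency of the other, we find $N(u)\ge N(\tilde u)$. Let $\Lambda,\Lambda'$ be as in the previous proof, and let $\lambda_0\in\Lambda\cap\Lambda'$. This monotonicity, Lemma \ref{compact} and \eqref{massgap} show that
\begin{equation}\label{onesided}
\Lambda\cap(\lambda_0,\lambda_0+\delta)=\emptyset,\qquad\Lambda'\cap(\lambda_0-\delta,\lambda_0)=\emptyset\qquad\text{for some }\delta>0.
\end{equation}

Suppose that $\lambda<\tilde\lambda$, with $\lambda\in\Lambda'$ and $\tilde\lambda\in\Lambda$. By \eqref{onesided}, after decreasing $\tilde\lambda$ slightly if necessary, we may assume that $\tilde\lambda\notin\Lambda'$. Then $\lambda_0=\max(\Lambda'\cap[\lambda,\tilde\lambda])$ is smaller than $\tilde\lambda$, and $[\lambda_0,\tilde\lambda]\subset\Lambda$. This contradicts \eqref{onesided}.

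Hence no point of $\Lambda$ lies to the right of a point of $\Lambda'$. Both sets are relatively closed, and $\Lambda'$ is nonempty. So $\lambda_c=\inf\Lambda'$ has the stated properties. If $p<4$, then $\lambda_c>\lambda_*$ by Theorem \ref{T2}(ii).
\end{proof}

\section{Prescribed mass: proof of Corollary \ref{C}}\label{s6}

We first recall how the two notions of ground state are related, following \cite{DST2,DST3}. Let $J_\lambda(u)=E(u)+\frac\lambda2\|u\|_2^2$ be the action, and let $\JJ(\lambda)=\frac q{2p}\sigma(\lambda)^{p/q}$ be its value at an action ground state $v$. Since $\JJ(\lambda)=\max_{t>0}J_\lambda(tv)$, we have
\begin{equation}\label{dual}
\LL(\mu)+\tfrac12\lambda\mu\le\JJ(\lambda)\qquad\forall\mu>0,\ \forall\lambda>-\lambda_1 .
\end{equation}
An energy ground state $u$ of mass $\mu$ solves \eqref{nls} for some $\lambda\in\R$, and
\[
0<\frac q{2p}\|u\|_p^p=J_\lambda(u)=\LL(\mu)+\tfrac12\lambda\mu\le\tfrac12(\lambda+\lambda_1)\mu .
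\]
Thus $\lambda>-\lambda_1$. Comparing with \eqref{dual}, we see that $u$ is an action ground state, and that equality holds in \eqref{dual}. In particular, $-\lambda/2$ is a supergradient of $\LL$ at $\mu$.

\begin{proof}[{\bf Proof of Corollary \ref{C}}]
(i) By Theorem \ref{T1}, $u=V_\lambda$. The concave function $\LL$ is differentiable outside a countable set, and at its points of differentiability $\lambda=-2\LL'(\mu)$ is determined by $\mu$.

\medskip
(ii) Writing \eqref{dual} at the frequency $\lambda+1$, and using equality at $\lambda$, we get $\mu\le2\JJ(\lambda+1)$. Hence $\lambda\to\infty$ as $\mu\to\infty$. The claims follow from Theorems \ref{T2}(iii) and \ref{T3}.

\medskip
(iii) Let $u$ be an energy ground state of mass $\mu\le1/4$. The equation gives $\|u'\|_2^2+\lambda\mu\le\|u\|_\infty^q\,\mu$. Therefore
\[
\lambda+\lambda_1\le\|u\|_\infty^q,\qquad\|u\|_\infty^4\le4\mu\|u'\|_2^2\le4\mu^2\big(\|u\|_\infty^q+\lambda_1\big).
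\]
Since $q<4$ and $\lambda_1<3$, the second inequality forces $\|u\|_\infty<1$, and then $\|u\|_\infty\le2\sqrt\mu$. So $\lambda+\lambda_1\le(4\mu)^{q/2}$.

Define $\mu_1<1/4$ by $(4\mu_1)^{q/2}=\lambda_1/4$. Energy ground states of mass at most $\mu_1$ have frequency $\lambda\le-\frac34\lambda_1$. Since $\lambda_*\to0$ as $p\to2$, they are vertex states for $p$ close to $2$, by Theorem \ref{T2}(ii).

To see that $\mu_1>\mu^*_\T$, fix $\varphi\in H^1(\T)$ with $\|\varphi\|_2=1$ and $\|\varphi'\|_2^2<\frac54\lambda_1$. As $p\to2$,
\[
\frac{E(\sqrt{\mu_1}\,\varphi)}{\mu_1}=\frac12\|\varphi'\|_2^2-\frac{\mu_1^{q/2}}p\|\varphi\|_p^p\ \longrightarrow\ \frac12\|\varphi'\|_2^2-\frac{\lambda_1}8<\frac{\lambda_1}2 .
\]
Hence $\LL(\mu_1)<\lambda_1\mu_1/2$ for $p$ close to $2$.

Finally, consider two subsets of $(\mu_\T^*,\infty)$: the masses at which some energy ground state is a vertex state, and those at which some energy ground state is not. They cover the interval, and both are nonempty by the above and by (ii). Let $\mu$ range in a compact subset of $(\mu^*_\T,\infty)$. The supergradients of $\LL$ at $\mu$ are then bounded, and do not exceed $\LL(\mu)/\mu<\lambda_1/2$. So the corresponding frequencies stay in a compact subset of $(-\lambda_1,\infty)$. By Lemma \ref{compact} and the continuity of $\LL$, both sets are relatively closed. They therefore meet at some mass $\mu_2$, which is necessarily larger than $\mu_1$.
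\end{proof}

\end{document}
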